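# A short proof of the Colonel Blotto sampling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beaglehole, Hopkins, Kane, Liu and Lovett showed that randomized weighted majority can be approximately implemented in Colonel Blotto, and in all monotone resource allocation games, in time polylogarithmic in the number of soldiers. We give a simpler proof: multiply and merge short lists, then use rejection sampling. The error analysis is one application of Minkowski's inequality. The sampler is exact, and its number of arithmetic operations does not depend on the number of soldiers.

## 1. Introduction

A player divides $n\ge2$ soldiers among $k\ge2$ battlefields. Write $|x|=\sum_h x_h$ for the *size* of a vector over $\mathbb N=\{0,1,\dots\}$. The actions are the $x\in\mathbb N^k$ of size $n$.

In round $t\le T$ the reward is $\sum_h r_{h,t}(x_h)$, where each $r_{h,t}$ is nondecreasing with at most $q$ constant pieces. Colonel Blotto has $q=2$. The reward of every $x$ with $|x|\le n$ lies in $[-L,L]$. (The proof in [1] also applies this bound to partial allocations. For nonnegative battlefield rewards it follows from the bound for actions.)

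*Randomized weighted majority* (RWM) with rate $\eta=\ln(1/\beta)$ plays $x$ in round $t$ with probability proportional to
$$\exp\Big(\eta\sum_{t'<t}\sum_h r_{h,t'}(x_h)\Big).$$
In $\delta$-RWM, each round may have total variation error $\delta$.

As in [1], cumulative rewards are given as lists of pieces, and real arithmetic, comparison and exponentiation have unit cost. A uniform random draw counts as one operation. The notation $\tilde O$ hides factors polylogarithmic in $\log n$ and in the parameters other than $n$.

### The best previous result

The main theorem of [1] is the following.

**Theorem A** ([1, Theorems 1.2 and 4.1]). *Let $0<\eta\le\ln2$ and $R=2\eta LT$. Each round of $\delta$-RWM can be implemented in time*
$$k\cdot\tilde O\Big(\min(Tq,n)+\min\Big\{\frac R\delta\,\min\Big(\frac R\delta,\,Tq\Big)\log n,\ \ n\log n\Big\}\Big).$$
*In particular, $T$ rounds of Colonel Blotto take time $\tilde O(T^3Lk\log n/\delta)$, or $O(Tkn\log n)$.*

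The proof in [1] approximates $k$ partition functions on $\{0,\dots,n\}$. It uses a binary search for breakpoints, a data structure for convolution queries, an induction on approximation errors, and a conditional sampler with its own total variation analysis.

I know of no other proof. The Blotto sampler of Kontogiannis et al. [10] is the $O(kn\log n)$ one. Bichler and Ghosh [2] solve a different problem, equilibrium computation in the continuous game. The matroid and dueling results of [1] are separate applications of published Markov chain theorems and are not treated here.

### What is new

**Theorem 1.** *Let $g_1,\dots,g_k:\{0,\dots,n\}\to(0,\infty)$ be nondecreasing, each with at most $P$ pieces, and put $g(x)=\prod_h g_h(x_h)$. Suppose we are given $R\ge0$ with $g(x)\le e^Rg(0)$ whenever $|x|\le n$. Then the distribution $\pi(x)\propto g(x)$ on $\{|x|=n\}$ can be sampled exactly in expected time*
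$$O(kP)+\tilde O\big(\min\{k(R+1)^2,\ k^2(R+1)P\}\big).$$
*The hidden factors depend only on $k$ and $R$.*

The proof uses two list operations and one one-sided invariant. It needs no search over $\{0,\dots,n\}$, no convolution queries and no total variation estimates. The approximation affects only the acceptance probability. The resulting time for an $\varepsilon$-Nash equilibrium of Blotto is $\tilde O(L^4k^4\log^3n/\varepsilon^4)$, compared with $\tilde O(L^7k^4\log^4n/\varepsilon^6)$ in [1, Corollary 1.3].

Theorem 1 gives Theorem A whenever $\eta L\le q/\delta$, which includes the no-regret choice of $\eta$. It also matches, for all parameters, the bound that the calculation in [1] yields. That calculation (Proposition 4.5 there) counts $O(R/\delta)$ pieces per function, although the algorithm rounds with accuracy $\delta/(4k)$, so it omits a factor of at least $k$. To obtain the bound as printed even when $\eta L>q/\delta$, we add an appendix. The regret and equilibrium results do not use it.

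**Credit.** Merging states with similar cumulative counts is standard in approximate knapsack counting [8]. Doing so along a binary tree appears in [7] and later in [9]. Rejection sampling from a relaxed knapsack instance is Dyer's idea [6]. The factor $z^a$ below is the usual tilt of Boltzmann samplers [5]. The ingredient I have not seen in this literature is to measure error in the exponent, where the errors of two subproblems do not add (Lemma 2).

## 2. Proof of Theorem 1

### Step 1. Write an allocation as thresholds plus uniform slack

Rescale so that $g_h(0)=e^{1/k}$. Set $g_h(-1)=0$, and $g_h(x)=g_h(n)$ for $x>n$. Define
$$z=\frac{n}{n+k-1},\qquad w_h(a)=\big(g_h(a)-g_h(a-1)\big)z^a,\qquad B(s)=\binom{s+k-1}{k-1}z^s,$$
with $B(s)=0$ for $s<0$. Each $w_h$ is nonnegative and is supported on at most $P$ points. Give a vector $a$ the weight $w(a)=\prod_h w_h(a_h)$. Telescoping in each coordinate gives
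$$z^{|x|}g(x)=\sum_{a\le x}w(a)\,z^{|x|-|a|}.\tag{1}$$

There are $\binom{s+k-1}{k-1}$ vectors of size $s$. So by (1), the following procedure has output law $\pi$:

> Draw $a$ with probability proportional to $w(a)B(n-|a|)$. Add a uniformly random vector of size $n-|a|$.

The uniform vector takes $O(k\log k)$ time by stars and bars. It remains to draw $a$.

We first bound the total weight. Put $\Lambda=3R+1$. The ratio $B(s)/B(s-1)=z(s+k-1)/s$ shows that $B$ is nondecreasing up to $n$ and nonincreasing afterwards.

Given $x$ of size $2n$, let $j$ be the first index with $x_1+\dots+x_j>n$. The coordinates before $j$ have sum at most $n$, as do those after $j$. Also, $x_j$ can be capped at $n$ without changing $g$. Each of these three parts contributes a factor of at most $e^R$, so $g(x)\le e^{3R}g(0)=e^\Lambda$. Summing (1) over $|x|=2n$ gives
$$\sum_a w(a)B(2n-|a|)\le e^\Lambda B(2n).\tag{2}$$
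Since $B(2n-|a|)\ge B(2n)$ for $|a|\le n$, we conclude that $\sum_{|a|\le n}w(a)\le e^\Lambda$.

### Step 2. Group the threshold vectors into a few buckets

For a nonempty set $I$ of battlefields, let $F_I(y)$ be the total weight of the vectors in $\mathbb N^I$ of size at most $y$. Padding a vector with zeros does not decrease its weight, so
$$e^{1/k}\le F_I(y)\le e^\Lambda\qquad(0\le y\le n).\tag{3}$$

A *table* for $I$ is a family of disjoint subsets of $\mathbb N^I$, called *buckets*, that covers all positive-weight vectors of size at most $n$. Each bucket $b$ stores its total weight $w(b)$ and a *label* $\ell(b)\in\{0,\dots,n\}$ with $\ell(b)\le|a|$ for all $a\in b$. Its members are represented only by pointers to the buckets from which it was made.

Let $H(y)$ be the total weight of the buckets with label at most $y$. For $p\ge1$, call the table *$p$-tight* if
$$H(y)\le F_I(y)^p\qquad(0\le y\le n).$$
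For a single battlefield, the singletons $\{a\}$ of positive weight, labelled by $a$, form a $1$-tight table. We use two operations.

**Multiply.** Given tables for disjoint sets $I$ and $J$, form all buckets $b\times b'$, with weight $w(b)w(b')$ and label $\ell(b)+\ell(b')$. Discard those with label above $n$. The result is a table for $I\cup J$.

**Merge.** Given $\gamma>1$, put $\tau_0=e^{1/k}$ and $\tau_{j+1}=\tau_j^\gamma$. Say that $b$ has class $j$ if $H(\ell(b))\in[\tau_j,\tau_{j+1})$. Every bucket has a class, because the zero vector gives $H(0)\ge\tau_0$. Replace the buckets of each class by their union, labelled by their smallest label.

**Lemma 2.** *Multiplying two $p$-tight tables gives a $p$-tight table. Merging a $p$-tight table gives a $p\gamma$-tight table.*

*Proof.* For functions on the buckets of the table for $I$, use the norm $\|\phi\|=(\sum_b w(b)|\phi(b)|^p)^{1/p}$. Let $\chi_t$ be the indicator of $\ell(b)\le t$. Tightness says that $\|\chi_t\|\le F_I(t)$.

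By tightness of the table for $J$ and Minkowski's inequality, the product buckets with label at most $y$ have total weight at most
$$\sum_b w(b)F_J(y-\ell(b))^p=\Big\|\sum_a w(a)\chi_{y-|a|}\Big\|^p\le\Big(\sum_a w(a)F_I(y-|a|)\Big)^p=F_{I\cup J}(y)^p.$$
Here $a$ ranges over the vectors in $\mathbb N^J$ of size at most $y$.

For merging, let $j$ be the largest class containing a label at most $y$. The new buckets with label at most $y$ are made of old buckets of class at most $j$. Their total weight is therefore less than $\tau_{j+1}=\tau_j^\gamma\le H(y)^\gamma$. ∎

Take a binary tree with $d$ levels whose leaves are the battlefields, and set $\gamma=(1+1/\Lambda)^{1/d}$. Merge the table at each leaf. At each internal node, multiply the children's tables and then merge.

By Lemma 2, every table is $(1+1/\Lambda)$-tight. By (3), every table therefore satisfies
$$H(y)\le e\,F_I(y)\le e^{\Lambda+1}\qquad(0\le y\le n).\tag{4}$$
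Hence each merged table has at most
$$M=1+\log_\gamma\big(k(\Lambda+1)\big)=O\big(d\Lambda\log(k\Lambda)\big)$$
buckets.

### Step 3. Sample by rejection

Repeat the following trial until it accepts.

1. Choose a bucket $b$ of the root table with probability $w(b)B(n-\ell(b))/\hat Z$, where $\hat Z$ is the normalizing constant.
2. Choose $a\in b$ with probability $w(a)/w(b)$ by following the pointers down the tree. In a union, pick a part in proportion to its weight. In a product, sample the two factors independently.
3. Accept $a$ with probability $B(n-|a|)/B(n-\ell(b))$. This is at most $1$, since $\ell(b)\le|a|$ and $B$ is nondecreasing up to $n$.

A trial outputs $a$ with probability $w(a)B(n-|a|)/\hat Z$. So the accepted vector has exactly the law required in Step 1.

For $0\le y\le n$ put $\Delta_y=B(n-y)-B(n-y-1)\ge0$, so that $B(n-s)=\sum_{y=s}^n\Delta_y$. By (4),
$$\hat Z=\sum_y\Delta_yH(y)\le e\sum_y\Delta_yF_{\{1,\dots,k\}}(y)=e\sum_a w(a)B(n-|a|).$$
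Thus each trial accepts with probability at least $1/e$.

**Running time.** The leaves cost $O(k(P+M))$, and evaluating $B$ at the root labels costs $O(kM)$. An internal node sorts and scans its product table. A trial costs no more than building the tables.

For a balanced tree, $d=O(\log k)$ and each product has at most $M^2$ buckets. The total is $O(kP)+\tilde O(k\Lambda^2)$.

For the tree that adds one battlefield at a time, $d=k$ and each product has at most $M\min(P,M)$ buckets. The total is $\tilde O(k^2\Lambda P)$. This proves Theorem 1. ∎

## 3. Consequences for games

**Proof of Theorem A.** In round $t$ take $g_h=\exp(\eta\sum_{t'<t}r_{h,t'})$. Then $\pi$ is the RWM distribution, and Theorem 1 applies with $R=2\eta LT$ and $P=\min(Tq,n+1)$. Stopping after $\lceil e\ln(1/\delta)\rceil$ trials gives a worst-case time bound and error at most $\delta$.

If $\eta L\le q/\delta$, then $R\le 2Tq/\delta$, and so
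$$R^2\le 2\,\frac R\delta\,\min\Big(\frac R\delta,\,Tq\Big).$$
Thus the time $\tilde O(kP+kR^2)$ is within the first of the two claimed bounds. If $\eta L>q/\delta$, that bound is Proposition 4 in the appendix.

The second bound is the standard exact algorithm. Compute $f_h=g_1*\dots*g_h$ on $\{0,\dots,n\}$ for all $h$ by the fast Fourier transform, in time $O(kn\log n)$. For $h=k,\dots,2$, with $y$ soldiers left, draw $x_h$ with probability $g_h(x_h)f_{h-1}(y-x_h)/f_h(y)$. Put the remaining soldiers on battlefield 1. The probabilities telescope to $g(x)/f_k(n)$.

For Blotto, $q=2$ and $R=O(LT)$, and updating the lists costs $O(kP)$ per round. ∎

**Corollary 3.** *In Colonel Blotto with a fixed number of players, regret $O(L\sqrt{Tk\log n})$ is achievable with high probability in expected total time $\tilde O(T^2k^2\log n)$. For $\varepsilon\le L$, an $\varepsilon$-coarse correlated equilibrium can be found with high probability in expected time*
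$$\tilde O(L^4k^4\log^3n/\varepsilon^4).$$
*In the two-player zero-sum case, the same time gives an $\varepsilon$-Nash equilibrium.*

*Proof.* We use the textbook guarantee [3, Corollary 4.2], rescaled to rewards in $[-L,L]$. With $N$ actions and $\eta=L^{-1}\sqrt{2\ln N/T}$, RWM has regret at most
$$L\sqrt{2T}\,\big(\sqrt{\ln N}+\sqrt{\ln(1/\xi)}\big)$$
with probability at least $1-\xi$, against any adaptive opponent.

Here $N\le(n+1)^k$ and $R^2=8T\ln N$. By Theorem 1, a round costs $\tilde O(Tk^2\log n)$.

Let all players run RWM for $T=O(L^2k\log n/\varepsilon^2)$ rounds, so that with high probability every regret is at most $\varepsilon T/2$. The empirical distribution of play is then an $\varepsilon/2$-coarse correlated equilibrium by definition. In the two-player zero-sum case, adding the two regret inequalities shows that its marginals have duality gap at most $\varepsilon$. ∎

*Remark.* Our convention on $L$ also costs nothing in the signed zero-sum Blotto game of [1], where ties go to a fixed player. For $k\ge3$, let both players put everything on the least valuable battlefield. The resulting payoff shows that the total value of the battlefields is at most three times the maximum payoff. For $k=2$, the law of $x_1$ has at most $2P$ constant pieces and can be sampled directly.

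## Appendix. The printed bound for very large learning rates

This appendix removes a factor $k$ from the second bound of Theorem 1. It is used only when $\eta L>q/\delta$. The elimination step below is the cube method of Deville and Tillé [4], and the last step is Rubin's importance resampling.

**Proposition 4.** *In the setting of Theorem 1, $\pi$ can be sampled with total variation error $\delta$ in time $\tilde O(k(R+1)P\log n/\delta)$.*

*Proof.* It suffices to obtain error $O(\delta)$. Remove the tilt by putting $c(a)=z^{-|a|}w(a)$ and $K(t)=z^{-t}B(t)$. Thus $K(t)=\prod_{i=1}^{k-1}(t+i)/i$ for $t\ge0$, and $K(t)=0$ for $t<0$. By Step 1, we must sample
$$\pi^*(a)=c(a)K(n-|a|)/Z,$$
where the normalizing constant satisfies $Z\ge K(n)$.

**Truncation.** For $0\le y\le n$ let
$$\psi(y)=\frac{K(n-y)}{K(n)}=\prod_{i=0}^{y-1}v_i^{-1},\qquad v_i=1+\frac{k-1}{n-i}\in[1,k].$$
Put $\alpha=\log_k(4/3)$. The inequality $(1+v)/2\le v^{1-\alpha}$ holds at $v=1$ and $v=k$, and hence on $[1,k]$ by concavity. Since $2n-i\ge2(n-i)$,
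$$\frac{K(2n-y)}{K(2n)}\ge\prod_{i=0}^{y-1}\frac2{1+v_i}\ge\psi(y)^{1-\alpha}.$$
So (2) gives $\sum_{|a|\le n}c(a)\psi(|a|)^{1-\alpha}\le e^\Lambda$.

Let $\theta=(\delta e^{-\Lambda})^{1/\alpha}$. Find by binary search the largest $n'\le n$ with $\psi(n')\ge\theta$. Then
$$\pi^*(|a|>n')\le\theta^\alpha e^\Lambda=\delta,\qquad\sum_{|a|\le n'}c(a)\le U:=e^\Lambda/\theta,\qquad\ln U=\tilde O(\Lambda).$$

**Thinning.** Let $\mu$ be a positively weighted list of vectors of size at most $n'$, in which the zero vector has weight at least $1$. Put $f_\mu(y)=\sum_a\mu(a)K(y-|a|)$.

Let $G(y)$ be the weight of the vectors of size at most $y$. Let $u(a)$ be the least $y\ge0$ with $\lfloor\log_2G(y)\rfloor=\lfloor\log_2G(|a|)\rfloor$. The vectors with $u(a)\le y$ have weight at most $2G(y)$. Since $K$ is nondecreasing, summing by parts as in Step 3 gives
$$\sum_a\mu(a)K(y-u(a))\le2f_\mu(y).\tag{5}$$

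Group the vectors by the value of $u(a)$ and by which of $\{0\},[1,2),[2,4),\dots$ contains $|a|-u(a)$. The zero vector is alone in its group. Set
$$D=\min(k-1,\lceil\log_{3/2}k\rceil),\qquad\kappa=(2/3)^D,$$
so that $k\kappa\le4/3$.

While a group has more than $D+1$ vectors, take $D+2$ of them. Find $\lambda\ne0$ supported on them with $\sum_a\lambda_a|a|^i=0$ for $0\le i\le D$. Move the weights along $\lambda$ or $-\lambda$ until one vanishes, and delete the vectors of weight zero. Both moves exist because $\sum_a\lambda_a=0$. Choose between them with probabilities that make the expected change zero. Each elimination costs $O(D^3)$.

The resulting list $\nu$ has $\mathbb E\nu=\mu$. On every group it has the same moments of degree at most $D$ as $\mu$. We claim that always
$$f_\nu(y)\le(1+2\kappa)f_\mu(y)\qquad\text{for all integers }y.\tag{6}$$
By (5) and the equality of moments, it suffices to find, for each group with $u(a)=u$, a polynomial $Q$ of degree at most $D$ such that
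$$0\le K(y-s)-Q(s)\le\kappa K(y-u)$$
for all sizes $s$ in the group.

If the group has at most $D+1$ sizes, interpolate. Otherwise $s-u\in[j,2j)$ for some $j>D$. Put $t=y-u$.

- If $t\ge2j$, expand $K(t-2j+\omega)=\sum_i e_i\omega^i$, where all $e_i\ge0$. Substitute $\omega=2j-(s-u)\in(0,j]$, and let $Q$ keep the terms with $i\le D$. The other terms sum to at most $2^{-D}\sum_ie_i(2j)^i=2^{-D}K(t)$.
- If $t<2j$, take $Q=0$. We have $K(y-s)\le K(t-j)$, which is either zero or $K(t)\prod_{i=1}^{k-1}\big(1-\frac j{t+i}\big)$. The first $D$ factors are at most $2/3$.

This proves (6).

**Sampling.** A *run* starts from the empty vector with weight $1$. For $h=1,\dots,k$, extend every listed vector by every $a_h$ in the support of $w_h$, multiplying its weight by $g_h(a_h)-g_h(a_h-1)$. Then delete the vectors of size above $n'$, and thin.

Extension replaces $f_\mu$ by a nonnegative combination of its shifts, and deletion only decreases it. So the final list $\nu$ satisfies
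$$\mathbb E\nu(a)=c(a)\mathbf 1[|a|\le n'],\qquad f_\nu(n)\le(1+2\kappa)^kZ\le e^3Z.$$

Make $m=\lceil1/\delta\rceil$ independent runs $\nu_1,\dots,\nu_m$, and output $a$ with probability proportional to $\sum_i\nu_i(a)K(n-|a|)$. Put $Z_i=f_{\nu_i}(n)$, so that $\mathbb EZ_i\le Z$. For $|a|\le n'$, symmetry, independence and Jensen's inequality give
$$\Pr[a]\ge m\,\mathbb E\,\frac{\nu_1(a)K(n-|a|)}{e^3Z+Z_2+\dots+Z_m}\ge\frac{\pi^*(a)}{1+e^3\delta}.$$
The total variation error is therefore $O(\delta)$.

Each of the $km$ lists to be thinned has expected total weight at most $U$. Abort if one exceeds $kmU/\delta$. By Markov's inequality this has probability at most $\delta$. Otherwise every list has $\tilde O(\Lambda\log n)$ groups, so each of the $km$ steps costs $\tilde O(\Lambda P\log n)$. ∎
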